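\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Second Value of the Lagrange Spectrum\\ of Interval Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boshernitzan and Delecroix proved that the Lagrange spectrum of exchanges of $d+1$ intervals begins at $d\sqrt5$, and that this value is followed by a gap of length at least $\varepsilon_0/d$. We prove that the gap has length exactly $1$ for every $d\ge2$. We then show that the spectrum has positive Hausdorff dimension in every neighbourhood of its second value $d\sqrt5+1$. For three intervals this disproves a conjecture of Ferenczi.
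\end{abstract}

\section{Introduction}

\subsection{Lagrange constants}

Let $T$ be an interval exchange transformation (i.e.t.) of $[0,1)$ whose $d+1$ intervals are separated by the points $x_1,\dots,x_d$. We assume the Keane condition: $T^nx_i\ne x_j$ for all $i,j$ and all $n\ge1$. The points $T^{-j}x_i$ with $0\le j<n$ cut $[0,1)$ into $dn+1$ intervals, and we write $\varepsilon_n(T)$ for the length of the shortest one. The \emph{Lagrange constant} of $T$ is
\[
L(T)=\limsup_{n\to\infty}\frac1{n\,\varepsilon_n(T)},
\]
and the \emph{Lagrange spectrum} $\cL_d$ is the set of its finite values.

The set $\cL_1$ is the classical Lagrange spectrum. By the theorems of Hurwitz and Markov, it begins with a discrete sequence $\sqrt5,2\sqrt2,\dots$ converging to $3$ (see \cite{CF}). Moreira \cite{Mo} proved that $\cL_1\cap[0,t]$ has positive Hausdorff dimension exactly when $t>3$. For general $d$, Hubert, Marchese and Ulcigrai \cite{HMU} obtained the bound $\inf\cL_d\ge\pi d/2$. The minimum was found by Boshernitzan and Delecroix.

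\begin{theorem}[\cite{BD}]\label{thm:BD}
For some absolute constant $\varepsilon_0>0$ and all $d\ge1$, the only element of $\cL_d$ not exceeding $d\sqrt5+\varepsilon_0/d$ is $d\sqrt5$.
\end{theorem}

\subsection{The second value of the spectrum}

We determine the gap in Theorem~\ref{thm:BD}, and with it the first accumulation point of $\cL_d$.

\begin{theorem}\label{thm:main}
For every $d\ge2$,
\[
\cL_d\cap\big[0,\ d\sqrt5+1\big]=\big\{d\sqrt5,\ d\sqrt5+1\big\}.
\]
Moreover, $\Hdim(\cL_d\cap[0,t])>0$ if and only if $t>d\sqrt5+1$.

Both statements remain true if $\cL_d$ is replaced by the Lagrange spectrum of any connected component of a stratum of translation surfaces of total cone angle $2\pi d$.
\end{theorem}

The minimum $d\sqrt5$ comes from the golden surfaces of \cite{BD}, which are tiled by $d$ parallelograms of area $\sqrt5$. One of these parallelograms may close up into a cylinder. The second value is obtained by adding one unit of area to that cylinder. The main work is to show that nothing else occurs up to $d\sqrt5+1$ (Theorem~\ref{thm:surfaces}).

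Section~\ref{sec:surfaces} contains this reduction and some local estimates on triangulations. In Section~\ref{sec:sync} we arrange the triangulations of a surface into levels, which play the part of the steps of a continued fraction. Theorem~\ref{thm:surfaces} is proved in Section~\ref{sec:fan}. The elements of the spectrum required by Theorem~\ref{thm:main} are constructed in Section~\ref{sec:construction}.

\subsection{Further comments}

\subsubsection*{Three intervals}
Ferenczi \cite[Theorem 3.1]{Fe} proved that $2\sqrt5$ is the only element of $\cL_2$ below $4.786$, and that $6$ is an accumulation point. On the basis of examples he expected the second value to be $4\sqrt2=5.656\ldots$, and conjectured that $6$ is the lowest accumulation point. By Theorem~\ref{thm:main}, the second value and the lowest accumulation point both equal $2\sqrt5+1=5.472\ldots$.

\subsubsection*{Teichm\"uller curves}
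An isolated minimum followed by a non-isolated second value was found by Hubert, Leli\`evre, Marchese and Ulcigrai \cite{HLMU} in the spectrum of one square-tiled surface of genus two. That spectrum was studied further by Matheus \cite{Ma}. Theorem~\ref{thm:main} shows that all strata behave in this way, except that of tori with one marked point.

\subsubsection*{Origin of the tools}
From \cite{BD} we take the use of admissible triangles and their area formula \eqref{eq:area}. Triangulations by such triangles are the layers of the veering triangulations of Agol \cite{Ag} and Gu\'eritaud \cite{Gu}. Their flips are studied in \cite{DU,BDGGS}, and the two kinds of flip below correspond to the hinge and non-hinge tetrahedra of \cite{FG}.

\section{Translation surfaces with small Markov constant}\label{sec:surfaces}

\subsection{From Lagrange constants to Markov constants}

Let $\cC(d)$ be the space of connected translation surfaces whose singularities have total cone angle $2\pi d$. Marked points count as singularities. A triangulation of such a surface by saddle connections has $2d$ triangles.

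The \emph{width} $x(v)$ and the \emph{height} $y(v)$ of a saddle connection $v$ are the absolute values of the coordinates of its holonomy. We put $Q(v)=x(v)y(v)$, which is $\mathbf N^2(v)$ in \cite{BD}. The Lagrange and Markov constants of $X\in\cC(d)$ are
\[
L(X)=\limsup_{y(v)\to\infty}\frac{\area(X)}{Q(v)},\qquad \mk(X)=\sup_v\frac{\area(X)}{Q(v)}.
\]
By Vorobets' identity, an i.e.t.\ and its suspensions have the same Lagrange constant. We use this in the following form.

\begin{theorem}[{\cite{Vo}, \cite[Proposition 1.1]{HMU}, \cite[Section 4]{BD}}]\label{thm:Vor}
The set $\cL_d$ consists of the finite values of $L(X)$, where $X\in\cC(d)$ has no vertical saddle connection.
\end{theorem}

The spectrum of a component of a stratum is defined by restricting $X$ to that component. Let $g_t=\operatorname{diag}(e^t,e^{-t})$ and
\[
\lambda(X)=\max_v\frac{\area(X)}{\max(x(v),y(v))^2}.
\]
The function $\lambda$ is continuous, and it is proper on surfaces of area one. We have $\mk(X)=\sup_t\lambda(g_tX)$. If $X$ has no vertical saddle connection, then $L(X)=\limsup_{t\to+\infty}\lambda(g_tX)$.

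Suppose that this last number is finite. Choose $t_k\to+\infty$ such that $\lambda(g_{t_k}X)\to L(X)$ and $g_{t_k}X$ converges to a surface $Y$. Then $\lambda(g_tY)\le L(X)$ for all $t$, with equality at $t=0$. Hence
\begin{equation}\label{eq:LinM}
\cL_d\subset\{\mk(Y):Y\in\cC(d)\}.
\end{equation}

\subsection{Golden surfaces and grafted surfaces}

Let $\phi=(1+\sqrt5)/2$, and let $\Lambda$ be the lattice spanned by $(1,1)$ and $(\phi,-1/\phi)$. The product of the coordinates of a nonzero vector of $\Lambda$ is a nonzero integer. Consider a surface glued from $d$ copies of the parallelogram spanned by these two vectors, all vertices being singularities. This surface and its images under invertible diagonal matrices are called \emph{golden}. They satisfy $L=\mk=d\sqrt5$.

Suppose that in one of the parallelograms the two sides $(\phi,-1/\phi)$ are glued to each other. Replace these two sides by $(\phi+1,-1/\phi)$. The parallelogram becomes a cylinder $C$ of area $\sqrt5+1$. The new surface and its images under invertible diagonal matrices are called \emph{grafted}.

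\begin{lemma}\label{lem:grafted}
A grafted surface has Markov constant $d\sqrt5+1$. The saddle connections that attain this value do not cross $C$.
\end{lemma}

\begin{proof}
Take the surface just constructed. Its area is $d\sqrt5+1$, and the sides $(1,1)$ have $Q=1$. Let $v$ be a saddle connection that crosses $C$ exactly $k$ times, oriented so that its holonomy $(v_1,v_2)$ satisfies $v_1\ge v_2$. Then $(v_1-k,v_2)\in\Lambda$, and hence also $(v_1,v_2+k)\in\Lambda$. If $k=0$, this gives $Q(v)\ge1$.

If $k\ge1$, then $v_1-v_2\ge k(\sqrt5+1)>2k$, so $v_1>k$ or $v_2<-k$. In the first case $Q(v)>|(v_1-k)v_2|\ge1$. In the second, $Q(v)>|v_1(v_2+k)|\ge1$.
\end{proof}

\begin{theorem}\label{thm:surfaces}
Let $d\ge2$. A surface $X\in\cC(d)$ with $\mk(X)\le d\sqrt5+1$ is golden or grafted.
\end{theorem}

Until the end of Section~\ref{sec:fan} we fix such a surface and scale it so that
\begin{equation}\label{eq:H}
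Q(v)\ge1\ \text{ for every saddle connection }v,\qquad \area(X)\le d\sqrt5+1.
\end{equation}

\subsection{Admissible triangles}

The \emph{colour} of a saddle connection $v$ is the sign of its slope, and its \emph{phase} is $\theta(v)=\frac12\log(y(v)/x(v))$. A triangle is \emph{admissible} if both colours occur among its sides. From now on, a \emph{triangulation} is a triangulation of $X$ by saddle connections into admissible triangles. One exists because $X$ has no horizontal or vertical saddle connection: take an $L^\infty$-Delaunay triangulation \cite{BD,Gu}.

The sides of an admissible triangle have three \emph{roles}. There are a \emph{wide} side $w$ and a \emph{tall} side $h$ of the same colour, and a \emph{middle} side $m$ of the other colour. They satisfy
\begin{equation}\label{eq:rel}
x(w)=x(m)+x(h),\qquad y(h)=y(m)+y(w).
\end{equation}
We write the triangle as $(w,m,h)$. Put $s=x(h)/x(m)$ and $t=y(w)/y(m)$, and let
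\[
\gamma=Q(m),\qquad \alpha=Q(w)=\gamma t(1+s),\qquad \beta=Q(h)=\gamma s(1+t).
\]
Twice the area of the triangle is
\begin{equation}\label{eq:area}
D=\gamma(1+s+t)=\sqrt{\gamma^2+2\gamma(\alpha+\beta)+(\alpha-\beta)^2}.
\end{equation}
Since $\alpha,\beta,\gamma\ge1$, it follows that
\begin{equation}\label{eq:D1}
D^2\ge\gamma^2+4\gamma,\qquad D^2\ge5+2(\alpha-1)+6(\gamma-1)+2(\beta-1).
\end{equation}
From $D=\gamma s+\beta/s=\gamma t+\alpha/t$ we also get
\begin{equation}\label{eq:D2}
D\ge s+1/s,\qquad D\ge2\sqrt{\max(\alpha,\beta,\gamma)}.
\end{equation}

The \emph{excess} of a union $U$ of $k$ triangles of a triangulation is $\exc(U)=\area(U)-k\sqrt5/2$. It is additive and nonnegative, and $\exc(X)\le1$. In particular, every triangle has $D\le\sqrt5+2$, and every edge has $Q<5$.

\begin{lemma}\label{lem:s}
Every triangle of a triangulation satisfies $2/7<s<5$. In particular, $x(m)<\frac79x(w)$.
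\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:D2}. Suppose that $s\le2/7$. Then $D\ge53/14$ and
\[
1\le\beta=s\gamma+\frac{s}{1+s}\,\alpha\le\frac{32}{63}\max(\alpha,\gamma).
\]
By \eqref{eq:D2}, one of the neighbouring triangles has $D\ge2\sqrt{63/32}>2.8$. As $53/14+2.8>2\sqrt5+2$, the two triangles together have excess greater than $1$, a contradiction.
\end{proof}

\subsection{Flips}

A \emph{quadrilateral} of a triangulation is a pair of triangles $(p,b,a)$ and $(p,b',a')$ with the same wide side $p$. It develops onto a convex plane quadrilateral in which $a$ is opposite to $a'$ and $b$ is opposite to $b'$. The \emph{flip} replaces $p$ by the other diagonal $q$. The new triangles are admissible, and $y(q)=y(b)+y(b')+y(p)$. There are two cases.
\begin{itemize}
\item If $x(b)+x(b')>x(p)$, the flip is a \emph{toggle}. Then $p$ and $q$ have different colours, $x(q)=x(b)+x(b')-x(p)$, and the new triangles are $(b',a,q)$ and $(b,a',q)$.
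\item If $x(b)+x(b')<x(p)$, the flip is a \emph{fan}. Then $p$ and $q$ have the same colour, $x(q)=x(p)-x(b)-x(b')$, and the new triangles are $(a,b',q)$ and $(a',b,q)$.
\end{itemize}
Exchanging the two coordinates preserves \eqref{eq:H}, exchanges wide and tall sides, and reverses flips without changing their kind. This is what ``by symmetry'' will refer to.

\begin{lemma}\label{lem:phase}
Every quadrilateral $U$ satisfies $|\theta(a)-\theta(a')|+|\theta(b)-\theta(b')|\le\exc(U)$.
\end{lemma}

\begin{proof}
Let $D_1,D_2$ be the doubled areas of the old triangles and $D_3,D_4$ those of the new ones, where $D_1$ and $D_3$ belong to the triangles containing the side $a$. Then $|\det(a,a')|=|D_1-D_3|$ and $|\det(b,b')|=|D_1-D_4|$. Since $D_1+D_2=D_3+D_4$ and $D_i\ge\sqrt5$, the sum of these two numbers is
\[
\max\big(|D_1-D_2|,\,|D_3-D_4|\big)\le2\exc(U).
\]
On the other hand, two saddle connections $v,v'$ of the same colour satisfy
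\[
|\det(v,v')|=2\sqrt{Q(v)Q(v')}\,\sinh|\theta(v)-\theta(v')|\ge2|\theta(v)-\theta(v')|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cyl}
In a fan, the sides $a$ and $a'$ are glued to each other. The quadrilateral is therefore a cylinder, bounded by two distinct edges $b,b'$ with the same holonomy.
\end{lemma}

\begin{proof}
In a fan, \eqref{eq:rel} gives $Q(a)=(x(b')+x(q))(y(b)+y(p))$, and similarly for $a'$. Hence
\[
Q(a)+Q(a')=Q(p)+Q(q)+x(b)y(b')+x(b')y(b)\ge4.
\]
Suppose that $a$ is not glued to $a'$. As $b,b'$ have the other colour, the triangles across $a$ and $a'$ lie outside the quadrilateral.

Assume first that these two triangles are distinct. By \eqref{eq:D2}, the four triangles adjacent to $a$ or $a'$ have total area at least
\[
\max\big(\sqrt5,2\sqrt{Q(a)}\big)+\max\big(\sqrt5,2\sqrt{Q(a')}\big)\ge\sqrt5+\sqrt{11}.
\]
The last inequality is clear if $Q(a)$ or $Q(a')$ is at most $5/4$, and follows from concavity otherwise. The excess is thus at least $\sqrt{11}-\sqrt5>1$, which is impossible.

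Assume now that they are the same triangle, and orient all edges upwards. The third side of this triangle has the colour of $b$ and $b'$, and its holonomy is $\pm(a-a')=\pm(b-b')$. So one of $b,b'$ is the sum of two vectors of the same quadrant with $Q\ge1$, and therefore has $Q\ge4$. By \eqref{eq:D1} some triangle has $D\ge\sqrt{32}$, which is again impossible.

Finally, if $b$ were glued to $b'$, we would have $d=1$.
\end{proof}

\section{Synchronized triangulations}\label{sec:sync}

A triangulation is \emph{synchronized} if every edge has the same role in its two adjacent triangles. We first show that such a triangulation exists, and then describe its flips.

\subsection{Existence}

\begin{proposition}\label{prop:sync}
The surface $X$ has a synchronized triangulation.
\end{proposition}

\begin{proof}
\emph{Step 1: a sequence of flips.}
Start from any triangulation $\cU_0$. As in the splitting sequences of \cite{Ag}, obtain $\cU_{j+1}$ from $\cU_j$ by flipping an edge $p$ of maximal width. Call $-\log x(p)$ the \emph{time} of this flip. The edge and the triangles created by a flip are regarded as new objects. Each edge or triangle thus has a \emph{life}, which is an interval of indices $j$.

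By Lemma~\ref{lem:s}, each side of the quadrilateral has width at least $x(p)/6$. So the flip lowers the sum of all widths by $x(p)-x(q)\ge x(p)/3$. The times, which are nondecreasing, therefore tend to infinity, and every edge is eventually flipped. Since $1\le Q<5$, the phases of the six edges involved in a flip differ from its time by $O(1)$.

A middle side can stop being a middle side only through a toggle, so there are infinitely many toggles. A toggle changes the number of positive edges by $\pm1$, according to the colour of $p$, and a fan does not change it. Hence there are infinitely many toggles for each colour of $p$.

By Lemma~\ref{lem:s}, the wide sides of the two triangles created by a toggle have width less than $\frac79x(p)$. These triangles thus survive for a time at least $\log(9/7)$. The triangles present at any given time have total excess at most $1$. Integrating over time, we obtain
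\begin{equation}\label{eq:budget}
\sum_{\text{toggles $U$ of time}\,\le R}\exc(U)\le\frac{R}{\log(9/7)}+O(1)\qquad(R\to\infty).
\end{equation}

\emph{Step 2: leaves.}
Consider an edge not in $\cU_0$, and follow its role on each of its two banks. It starts tall and ends wide. A toggle turns tall into middle and middle into wide. A fan turns tall into wide and leaves middle unchanged. If a fan turns the edge from tall into wide, then by Lemma~\ref{lem:cyl} it does so on both banks, and the edge is never a side of a toggled quadrilateral. Otherwise, each bank is a tall side in exactly one toggle and a middle side in exactly one toggle, the roles being read before the flip.

Take disjoint copies of the old triangles of all toggles. Glue the two triangles of each toggle along their wide side. Glue also any two sides that have the same role and lie on opposite banks of the same edge not in $\cU_0$. By the previous paragraph, only finitely many sides remain free. We call the connected components \emph{leaves}. All middle sides in a leaf have the same colour, which we call the colour of the leaf.

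Give each triangle of a leaf the phase of its middle side. The phase does not jump across a middle edge. Across the old diagonal of a toggle it jumps by $|\theta(b)-\theta(b')|$. The two triangles along a tall edge are the two that were created with this edge. If they were created by a toggle, the jump is $|\theta(a)-\theta(a')|$. If they were created by a fan, it is zero by Lemma~\ref{lem:cyl}. Let $J(R)$ be the sum of the jumps, in all leaves, across edges adjacent to a triangle of phase at most $R$. Lemma~\ref{lem:phase} and \eqref{eq:budget} give
\begin{equation}\label{eq:jumps}
J(R)\le\frac{R}{\log(9/7)}+O(1).
\end{equation}

\emph{Step 3: some leaf is finite and has no free side.}
Suppose not. Then there are only finitely many finite leaves, so by Step~1 there is an infinite leaf of each colour.

Let $S$ be an infinite leaf, and let $S_r$ be the union of its triangles of phase at most $r$. For large $r$, the set $S_r$ is a nonempty finite union of triangles and contains all free sides of $S$. The edges separating $S_r$ from the rest of $S$ form a nonempty set, and their widths are $O(e^{-r})$. The oriented boundary of $S_r$ has zero total holonomy, so the total holonomy of these edges does not depend on $r$. As every edge has positive width, there must be at least two of them for all large $r$.

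Integrating over $r$, we see that $S$ contributes at least $2R-O(1)$ to $J(R)$. With two infinite leaves we get $J(R)\ge4R-O(1)$. This contradicts \eqref{eq:jumps}, because $(9/7)^4=2.73\ldots>e$.

\emph{Step 4: such a leaf is a triangulation of $X$.}
Let $S$ be a finite leaf without free sides. After removing the vertices, the natural map $S\to X$ is a proper local homeomorphism, hence a finite connected covering. It suffices to show that its degree is one.

The triangles of $S$ above a generic point of $X$ overlap in $X$, so their lives are disjoint. This orders the fibre. We claim that the order of two sheets is preserved when the point crosses the image of an edge. Above the crossing point each sheet contains an open cell, which is a triangle or an edge. The life of that cell contains the lives of the triangles of the sheet just before and just after the crossing. If the two cells are copies of different objects, their lives are disjoint, and the claim follows. Otherwise they are copies of one edge with two different roles. The roles occur in the order tall, middle, wide on both banks, and the claim follows again.

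The earliest point of each fibre therefore defines a continuous section, and the degree is one.
\end{proof}

\subsection{Levels}

A synchronized triangulation consists of $d$ quadrilaterals. If the flip of one of them is a fan, performing it gives another synchronized triangulation with the same middle edges, by Lemma~\ref{lem:cyl}. If all $d$ flips are toggles, performing all of them also gives a synchronized triangulation. We call this second operation a \emph{round}.

Consider a finite succession of fans between synchronized triangulations. They take place in cylinders cut out by the middle edges. Suppose that $k-1\ge1$ of them take place in the same cylinder $C$. Each lowers the parameter $s$ of the triangles of $C$ by $1$ and raises $t$ by $1$. If $s$ denotes the final value and $t$ the initial one, then $\area(C)=\gamma(k+s+t)$. The last tall edge gives $\gamma s(k+t)\ge1$, and the first wide edge gives $\gamma t(k+s)\ge1$. Thus
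\[
\area(C)^2\ge\gamma^2\big(k^2+2s(k+t)+2t(k+s)\big)\ge k^2+4.
\]
Therefore $\exc(C)\ge\sqrt8-\sqrt5>1/2$, and $k\ge3$ would give $\exc(C)\ge\sqrt{13}-\sqrt5>1$. So the succession contains at most one fan.

Flipping forwards and, by symmetry, backwards from a synchronized triangulation, we obtain a bi-infinite sequence
\begin{equation}\label{eq:seq}
\cdots\longrightarrow\cT_n^-\longrightarrow\cT_n^+\longrightarrow\cT_{n+1}^-\longrightarrow\cdots
\end{equation}
of synchronized triangulations. Each step $\cT_n^+\to\cT_{n+1}^-$ is a round. The step $\cT_n^-\to\cT_n^+$ is either a single fan, said to be \emph{at level $n$}, or the identity, in which case we write $\cT_n$. The $d$ middle edges of $\cT_n^\pm$ are the \emph{edges of level $n$}. They are the tall edges of $\cT_{n-1}^+$ and the wide edges of $\cT_{n+1}^-$.

\begin{lemma}\label{lem:three}
The levels of two distinct fans differ by at least $3$.
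\end{lemma}

\begin{proof}
In each of $\cT_{n-1}^+$, $\cT_n^\pm$ and $\cT_{n+1}^-$, the cylinder of a fan at level $n$ consists of two triangles glued along two pairs of sides. Its boundary is respectively tall, middle and wide. If the next fan is at level $n+1$ or $n+2$, both cylinders are such pairs of triangles in $\cT_{n+1}^-$. Each has excess greater than $1/2$, so they share a triangle. Some side of this triangle is interior to both cylinders, so they share both triangles. Their boundaries have different roles. The two triangles are thus glued along all three sides, contrary to $d\ge2$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $\cT_0,\dots,\cT_N$ be synchronized triangulations related by successive rounds, with $N\ge2d$. Assign nonnegative numbers to their edges so that the width relation in \eqref{eq:rel} holds in every triangle. If these numbers are not all zero on $\cT_N$, they are all positive on $\cT_0$.
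\end{lemma}

\begin{proof}
Let $z_n$ be the number of edges of level $n$ that carry a positive number, so that $z_{N-1}\ge1$. Let $Z$ be the set of the $z_{n-1}$ quadrilaterals of $\cT_n$ whose diagonal carries a positive number. Both banks of an edge of level $n$ with a positive number lie in $Z$. Hence $z_{n-1}\ge z_n$, with equality only if $Z$ is closed under crossing middle edges. In the same way $z_{n-1}\ge z_{n+1}$, with equality only if $Z$ is closed under crossing tall edges. Since $X$ is connected, for $n<N$ we get $z_{n-1}>z_{n+1}$ unless $z_{n-1}\in\{0,d\}$. It follows that $z_1=z_0=z_{-1}=d$.
\end{proof}

We combine this with Birkhoff's theorem \cite{Bi}: a linear map that sends the nonzero vectors of a proper polyhedral cone into the interior of another has an image of finite diameter for Hilbert's projective metric, and is a strict contraction for these metrics.

\begin{corollary}\label{cor:nofan}
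If the sequence \eqref{eq:seq} contains no fan, then $X$ is golden.
\end{corollary}

\begin{proof}
There are finitely many combinatorial possibilities for a block of $2d$ rounds. By Lemma~\ref{lem:positive} and Birkhoff's theorem, the width relations of the whole sequence have only one positive solution up to scale. Giving the value $\phi^{-n}$ to all edges of level $n$ defines a solution, so the widths are proportional to $\phi^{-n}$. By symmetry the heights are proportional to $\phi^n$. After a diagonal change of coordinates, the middle and wide edges of $\cT_0$ therefore cut $X$ into parallelograms spanned by $(1,1)$ and $(\phi,-1/\phi)$.
\end{proof}

\section{Surfaces with a fan}\label{sec:fan}

Assume now that \eqref{eq:seq} contains a fan, say at level $0$. Let $C$ be its cylinder, let $e,e'$ be the boundary edges of $C$, and put $\gamma_0=Q(e)$. The triangles of $C$ have parameters $(s,t)=(1+s_0,t_0)$ in $\cT_0^-$ and $(s_0,1+t_0)$ in $\cT_0^+$, for some $s_0,t_0>0$.

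Let $X'$ be obtained by removing $C$ and gluing $e$ to $e'$. It is connected, and $\cT_{-1}$, $\cT_0^\pm$ and $\cT_1$ induce three synchronized triangulations of it. Let $\eta=\exc(X\setminus C)$. Then \eqref{eq:H} reads
\begin{equation}\label{eq:total}
\gamma_0(2+s_0+t_0)+\eta\le\sqrt5+1=2+2/\phi.
\end{equation}
We will show that whatever is saved by making $s_0$ or $t_0$ smaller than $1/\phi$ is more than lost in $\eta$. The estimates below hold at every fan of the sequence.

\subsection{First estimates}

\begin{lemma}\label{lem:apriori}
We have $\eta<0.14$ and $s_0,t_0>1/2$. Every edge $v$ of level $0$ satisfies $x(v)y(e)<5/4$ and $y(v)x(e)<5/4$. In particular, $x(v)<\frac54x(e)$.
\end{lemma}

\begin{proof}
Define $\nu\ge\phi^2$ by $\nu-1/\nu=\sqrt5+\eta$, and put $B=(\nu-1)^2/\nu\ge1$. Then $\sqrt{B^2+4B}=\sqrt5+\eta$. An edge of $X'$ of level $-1$, $0$ or $1$ is the middle side of two triangles of one triangulation of $X'$. By \eqref{eq:D1} it satisfies $Q\le B$.

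In $\cT_1$ the edge $e$ is the wide side of two triangles. The middle side of the one in $C$ has width $s_0x(e)$ and height $(2+t_0)y(e)$. Let $rx(e)$ and $uy(e)$ be the width and height of the middle side of the other. That middle side, the tall side of the same triangle, and the edge created by toggling $e$ give respectively
\[
\gamma_0ru\le B,\qquad \gamma_0(1-r)(1+u)\ge1,\qquad \gamma_0(s_0+r-1)(3+t_0+u)\ge1.
\]
Writing $s_0=(s_0+r-1)+(1-r)$, we deduce that
\[
\gamma_0s_0\ge\frac1{3+t_0+u}+\max\Big(\frac1{1+u},\ 1-\frac Bu\Big).
\]
The two terms in the maximum agree at $u=\nu-1$. The right-hand side decreases before this point and increases after it. Hence
\begin{equation}\label{eq:s0}
\gamma_0s_0\ge\frac1\nu+\frac1{2+t_0+\nu}.
\end{equation}
Add the symmetric inequality, and use convexity together with $s_0+t_0\le2/\phi$. This gives $\gamma_0(s_0+t_0)\ge2/\nu+2/(\nu+\phi^2)$. By \eqref{eq:total},
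\[
2\gamma_0+\Big(\nu+\frac1\nu+\frac2{\nu+\phi^2}\Big)\le2\sqrt5+1<5.473.
\]
The bracket increases with $\nu$. It exceeds $3.38$ at $\nu=\phi^2$ and $3.478$ at $\nu=2.74$. So $\gamma_0<1.05$ and $\nu<2.74$, whence $\eta<0.14$ and $B<1.11$. Now \eqref{eq:s0} and $t_0<2/\phi$ give $s_0>0.53/1.05>1/2$. The same holds for $t_0$ by symmetry.

Give each triangle of $\cT_0^\pm$ in $X'$ the phase of its middle side. By Lemma~\ref{lem:phase}, applied to the quadrilaterals of $\cT_0^+$ outside $C$, the jumps of the phase across wide edges sum to at most $\eta$. Using the quadrilaterals of $\cT_{-1}$, we get the same bound for tall edges. For $\rho$ strictly between the smallest and the largest phase, the union of the triangles of phase at most $\rho$ has a nonempty boundary of zero total holonomy. This boundary has at least two edges. Integrating over $\rho$, we see that any two phases differ by at most $\eta$. Thus, for $v$ of level $0$, both $x(v)y(e)$ and $y(v)x(e)$ are at most
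\[
\sqrt{Q(v)\gamma_0}\,\exp(\eta)<\sqrt{1.11\cdot1.05}\,\exp(0.14)<5/4.\qedhere
\]
\end{proof}

\subsection{A conservation law for the widths}

Write $z^+=\max(z,0)$, and let
\[
P=\sum\big(x(m)-x(w)/\phi\big)^+,
\]
where the sum runs over the triangles $(w,m,h)$ of $\cT_1$ outside $C$.

\begin{lemma}\label{lem:mass}
We have $x(e)\,(1/\phi-s_0)\le\frac65P$.
\end{lemma}

\begin{proof}
We may assume that $s_0<1/\phi$. For $n\ge1$, give each triangle of $\cT_n^\pm$ the \emph{mass}
\[
\mu=(-1/\phi)^n\big(x(w)-\phi\,x(m)\big).
\]
Let $\mu_{\rm tot}$ be the total mass of $\cT_1$. The two triangles of $\cT_1$ in $C$ have the negative mass $x(e)(s_0-1/\phi)$, and the positive masses of $\cT_1$ sum to $P$. Hence $2x(e)(1/\phi-s_0)\le P-\mu_{\rm tot}$, and it suffices to prove that
\begin{equation}\label{eq:goal}
-\mu_{\rm tot}\le1.4\,P.
\end{equation}

In a toggle we have $x(a)=x(p)-x(b)$, and so
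\[
x(b')-\phi\,x(a)=-\big(x(p)-\phi\,x(b)\big)-\phi^{-1}\big(x(p)-\phi\,x(b')\big).
\]
Thus a toggle replaces masses $\mu,\mu'$ by the convex combinations $\mu/\phi+\mu'/\phi^2$ and $\mu'/\phi+\mu/\phi^2$. A round therefore preserves the total mass and does not increase the sum of the positive masses.

A fan at level $n$ lowers $x(w)$ in two triangles by the width $\xi_n$ of the boundary edges of its cylinder. Put $\xi_n=0$ if there is no fan at level $n$. The masses tend to zero as $n\to\infty$, so
\[
\mu_{\rm tot}=2\sum_{n\ge1}(-1/\phi)^n\xi_n.
\]
If all $\xi_n$ vanish, \eqref{eq:goal} holds. Otherwise let $n\ge3$ be the level of the next fan. Lemma~\ref{lem:apriori}, applied at this fan, and Lemma~\ref{lem:s} show that $\xi_{n+k}\le\frac54(7/9)^k\xi_n$. Moreover $\xi_{n+1}=\xi_{n+2}=0$ by Lemma~\ref{lem:three}, and $7/(9\phi)<1/2$. Hence $\mu_{\rm tot}=2\kappa(-1/\phi)^n\xi_n$, where
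\[
0<1-\tfrac54(2^{-3}+2^{-5}+\cdots)\le\kappa\le1+\tfrac54(2^{-4}+2^{-6}+\cdots)<1.11.
\]
If $n$ is even, then $\mu_{\rm tot}>0$ and \eqref{eq:goal} holds.

Let $n$ be odd, and let $\tilde C$, $\tilde s_0$, $\tilde\eta$ be the data of the fan at level $n$. Each of the two boundary edges of $\tilde C$ is the new diagonal $q$ of a toggle in the round $\cT_{n-2}\to\cT_{n-1}$. Name the new triangles so that $(b',a,q)$ lies in $\tilde C$ and $(b,a',q)$ lies outside. Then $x(q)=\xi_n$ and $x(b')=(3+\tilde s_0)\xi_n$. Put $x(a')=u\xi_n$. The old triangle $(p,b',a')$ has mass
\[
\phi^{-n}\xi_n\big(\phi(3+\tilde s_0)-\phi^2u\big).
\]
By \eqref{eq:D2} and convexity, the triangle $(b,a',q)$ has $D\ge u+1/u\ge\sqrt5+(u-\phi)/\phi$. The two boundary edges belong to different toggles, so the two values of $u$ have mean at most $\phi(1+\tilde\eta)<1.14\,\phi$. Since $\tilde s_0>1/2$, we have found two triangles of $\cT_{n-2}$ of total mass at least
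\[
2\phi^{-n}\xi_n\,(3.5\,\phi-1.14\,\phi^3)>0.83\cdot2\phi^{-n}\xi_n.
\]
Only rounds separate $\cT_1$ from $\cT_{n-2}$, so this is a lower bound for $P$. As $1.11/0.83<1.4$, we obtain \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surfaces}}

In view of Proposition~\ref{prop:sync} and Corollary~\ref{cor:nofan}, it remains to prove the following.

\begin{proposition}\label{prop:onefan}
If the sequence \eqref{eq:seq} contains a fan, then it contains exactly one, and $X$ is grafted.
\end{proposition}

\begin{proof}
For $|n|\le2$, let $G_n\ge0$ be the sum of $Q(v)-1$ over the edges $v$ of $X'$ of level $n$. Sum the second inequality of \eqref{eq:D1} over the triangles of each of the three triangulations of $X'$. Since $\sum(D-\sqrt5)=2\eta$ and $D+\sqrt5\le2(\sqrt5+\eta)$, we get
\[
G_{n-1}+3G_n+G_{n+1}\le\eta(\sqrt5+\eta)\qquad(n=-1,0,1).
\]
Adding these three inequalities gives
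\begin{equation}\label{eq:G}
5G_0+4G_1+4G_{-1}\le3\eta(\sqrt5+\eta).
\end{equation}

Next consider a triangle of $\cT_1$ outside $C$ for which $r=x(m)/x(w)$ exceeds $1/\phi$. From $1\le\beta=(1-r)(\alpha+\gamma/r)$ we deduce that
\[
(\alpha-1)+\phi(\gamma-1)\ge\frac1{1-r}-1-\frac1r=\frac{(r-1/\phi)(r+\phi)}{r(1-r)}\ge\sqrt5\,\phi^3\,(r-1/\phi).
\]
This triangle contributes $x(w)(r-1/\phi)$ to $P$, and $x(w)y(e)<5/4$ by Lemma~\ref{lem:apriori}. Each edge lies in two triangles, so
\[
y(e)P\le\frac54\cdot\frac{2(G_0+\phi G_1)}{\sqrt5\,\phi^3}.
\]
By Lemma~\ref{lem:mass} and by symmetry,
\begin{equation}\label{eq:st}
\gamma_0\Big(\frac1\phi-s_0\Big)\le\frac{3(G_0+\phi G_1)}{\sqrt5\,\phi^3},\qquad
\gamma_0\Big(\frac1\phi-t_0\Big)\le\frac{3(G_0+\phi G_{-1})}{\sqrt5\,\phi^3}.
\end{equation}
Combine \eqref{eq:total}, \eqref{eq:st} and \eqref{eq:G}, using $\gamma_0\ge1$, $2<5\phi/4$ and $\eta<0.14$. We find
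\[
\eta\le\gamma_0\Big(\frac2\phi-s_0-t_0\Big)
\le\frac{3}{\sqrt5\,\phi^3}\cdot\frac\phi4\,(5G_0+4G_1+4G_{-1})
\le\frac9{4\phi^2}\Big(1+\frac\eta{\sqrt5}\Big)\eta\le0.92\,\eta.
\]
Hence $\eta=0$. Then $G_{-1}=G_0=G_1=0$, so $\gamma_0=1$, and \eqref{eq:st} and \eqref{eq:total} give $s_0=t_0=1/\phi$.

Every triangle of the three triangulations of $X'$ now has $\alpha=\beta=\gamma=1$, and so $s=t=1/\phi$. By connectedness, all edges of level $0$ have the same holonomy up to sign. After a diagonal change of coordinates it is $(1,1)$. The wide edges of $\cT_0^-$ then have holonomy $\pm(\phi,-1/\phi)$ outside $C$ and $\pm(\phi+1,-1/\phi)$ in $C$. Thus $X$ is grafted.

Finally, all masses vanish on $\cT_1$, and they remain zero under rounds. The old triangles of a fan satisfy $x(w)>2x(m)$ and so have nonzero mass. Hence there is no later fan, and by symmetry no earlier one.
\end{proof}

\section{The spectrum at and above the second value}\label{sec:construction}

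Put $\lambda_*=d\sqrt5+1$. By \eqref{eq:LinM}, Theorem~\ref{thm:surfaces} and Lemma~\ref{lem:grafted}, the set $\cL_d\cap[0,\lambda_*]$ is contained in $\{d\sqrt5,\lambda_*\}$. Theorem~\ref{thm:main} is therefore a consequence of the following.

\begin{proposition}\label{prop:construction}
Let $d\ge2$, and let $\cH\subset\cC(d)$ be a connected component of a stratum. The spectrum of $\cH$ contains $d\sqrt5$ and $\lambda_*$, and it has positive Hausdorff dimension in every neighbourhood of $\lambda_*$.
\end{proposition}

\subsection{Repeating the graft}

The component $\cH$ contains a surface made of a single horizontal cylinder \cite{Zo}, with any marked points placed on the boundary of the cylinder. Deform it so that its height and its $d$ horizontal saddle connections have length $1$. Twist it so that one saddle connection on the top lies directly above its copy on the bottom. The surface is then tiled by $d$ unit squares, one of which has its top glued to its bottom. A linear map of positive determinant turns it into a golden surface $X_0\in\cH$ in which one parallelogram is a cylinder $C$ that can be grafted. In particular $d\sqrt5$ is in the spectrum of $\cH$, as in \cite{BD}.

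The diagonals $(1/\phi,-\phi)$ of the parallelograms give a synchronized triangulation $\cT$ of $X_0$. Let $W$ and $H$ be the spaces of real functions on its edges satisfying respectively the width and the height relations \eqref{eq:rel}. Positive vectors $x\in W$ and $y\in H$ define a surface $S(x,y)\in\cH$ with a triangulation of the same type. Its area $A(x,y)$ is bilinear. Write $X_0=S(x^0,y^0)$.

All successive flips of $X_0$ are toggles. Rounds are reversible and there are finitely many combinatorial types, so some number of rounds leads back to the type of $\cT$. This gives invertible linear maps $M$ of $W$ and $M'$ of $H$ such that
\[
S(Mx,y)=S(x,M'y)\qquad\text{for all positive }x,y,
\]
the two triangulations being related by these rounds. The vectors $x^0$ and $y^0$ are eigenvectors with eigenvalue greater than $1$. By Lemma~\ref{lem:positive}, after passing to a power, $M$ and $M'$ send nonzero nonnegative vectors to positive vectors and at least double each of their coordinates.

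Let $e$ be a boundary edge of $C$, and let $c\in W\cap H$ be the indicator function of the two edges crossing $C$. Put $Fx=x+x(e)c$ and $F'y=y+y(e)c$. Then
\[
S(Fx,y)=S(x,F'y),
\]
the two triangulations being related by a fan in $C$. The grafted surface is $X_*=S(Fx^0,y^0)$.

For a sequence $\bk=(k_j)_{j\in\Z}$ in $\{1,2,\dots,\infty\}$, define the directions
\[
x_\bk=\lim_{n\to\infty}FM^{k_1}\cdots FM^{k_n}x^0,\qquad
y_\bk=\lim_{n\to\infty}M'^{\,k_0}F'\cdots M'^{\,k_{-n}}F'y^0.
\]
Here $M^\infty$ and $M'^{\,\infty}$ send every positive direction to $x^0$ and $y^0$ respectively. By Birkhoff's theorem the limits exist and depend continuously on $\bk$. From now on we normalize surfaces by a positive diagonal matrix so that the area is $1$ and $x(e)=y(e)$. Let $S_\bk$ be the normalized surface $S(x_\bk,y_\bk)$. It tends to $X_*$ as $k_0,k_1\to\infty$, uniformly in the other entries.

Let $\sigma$ be the shift, $(\sigma\bk)_j=k_{j+1}$. If $k_1<\infty$, the two identities above show that $S_{\sigma\bk}$ lies on the forward $g_t$-orbit of $S_\bk$. Let $I(\bk)$ be the largest interval of integers containing $0$ such that $k_{j+1}<\infty$ whenever $j,j+1\in I(\bk)$.

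\begin{lemma}\label{lem:formula}
There are an integer $K$ and a finite set $V$ of saddle connections of $X_*$, none of which crosses $C$, with the following property. If all $k_j\ge K$, the elements of $V$ persist on $S_\bk$, and the continuous function $\Phi(\bk)=\max_{v\in V}1/Q(v)$, computed on $S_\bk$, satisfies
\[
\mk(S_\bk)=\sup_{j\in I(\bk)}\Phi(\sigma^j\bk).
\]
If moreover $k_j<\infty$ for all $j\ge1$, then $L(S_\bk)=\limsup_{j\to+\infty}\Phi(\sigma^j\bk)$. Finally, $\Phi(\bk)\to\lambda_*$ uniformly as $k_0,k_1\to\infty$.
\end{lemma}

\begin{proof}
For $j\in I(\bk)$, let $\tau_j$ be the time at which the orbit of $S_\bk$ passes through $S_{\sigma^j\bk}$. Between $\tau_j$ and $\tau_{j+1}$ it passes through normalized surfaces of the form $S(M^{k-i}x,M'^{\,i}y)$, where $k=k_{j+1}$ and $0\le i\le k$. The same description, with an infinite exponent, applies beyond the endpoints of $I(\bk)$. All directions involved lie in fixed compact sets of positive directions. So the time between two consecutive such surfaces is bounded above and below by positive constants. When $i$ and $k-i$ are large, the surface is close to $X_0$, along whose orbit $\lambda\le d\sqrt5$. Hence there is $\tau>0$, independent of $\bk$, such that
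\[
\lambda(g_tS_\bk)<\lambda_*-\tfrac12\qquad\text{unless }|t-\tau_j|<\tau\text{ for some }j\in I(\bk).
\]

Let $V$ be the set of saddle connections attaining $\mk(X_*)$. Applying the last inequality to $X_*$, we see that their phases lie in $(-\tau,\tau)$, so $V$ is finite. By Lemma~\ref{lem:grafted} they do not cross $C$. Only finitely many saddle connections of $X_*$ have length below a given bound. So for every $Y$ close enough to $X_*$, the maximum of $\lambda(g_tY)$ over $|t|\le\tau$ equals $\max_{v\in V}1/Q(v)$, computed on $Y$, and is close to $\lambda_*$. For $K$ large this applies to all the surfaces $S_{\sigma^j\bk}$, and the lemma follows.
\end{proof}

These surfaces have finite Markov constant, hence no vertical saddle connection. Taking finite entries $k_j\to\infty$, we see that $\lambda_*$ belongs to the spectrum of $\cH$.

\subsection{Hausdorff dimension}

\begin{proof}[End of the proof of Proposition~\ref{prop:construction}]
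Put $\Psi(\bk)=\max(\Phi(\bk),\Phi(\sigma\bk))$. Fix a large integer $k\ge K$, and let $\bk^0$ have $k_1=k$ and all other entries infinite. The flips of $S_{\bk^0}$ include two fans. By Proposition~\ref{prop:onefan} and Lemma~\ref{lem:formula},
\[
\Psi(\bk^0)=\mk(S_{\bk^0})=\lambda_*+3\delta\qquad\text{with }\delta>0,
\]
and $\delta\to0$ as $k\to\infty$. Choose $K'>k$ so large that $\Phi(\bk)<\lambda_*+\delta$ whenever $k_0,k_1\ge K'$, and that $\lambda_*+2\delta<\Psi(\bk)<\lambda_*+4\delta$ whenever $k_1=k$ and $k_0,k_2\ge K'$.

Given a sequence $\omega=(\omega_1,\omega_2,\dots)$ in $\{K',K'+1\}$, let $\bk^\omega$ have entries $k,\omega_1,\omega_2,\dots$ at the positive indices and $\infty$ elsewhere. Then $\Psi(\bk^\omega)$ belongs to the spectrum of $\cH$. Indeed, by Lemma~\ref{lem:formula} it equals $L(S_\bk)$ when the positive part of $\bk$ is the concatenation of the blocks $(n,k,\omega_1,\dots,\omega_n)$ for $n=K',K'+1,\dots$. It remains to show that the numbers $1/\Psi(\bk^\omega)$ form a set of positive dimension.

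As $\omega$ varies, the direction $x=x_{\sigma\bk^\omega}$ runs over the attractor $\cK$ of the projective contractions $B_0=FM^{K'}$ and $B_1=FM^{K'+1}$. Let $W_0\subset W$ be the linear span of $\cK$. The invertible maps $B_0,B_1$ preserve $W_0$, so every \emph{piece} $B_{i_1}\cdots B_{i_n}\cK$ spans $W_0$. The map $M=B_0^{-1}B_1$ preserves $W_0$, hence so does $F$, and therefore $c\in W_0$.

Up to normalization, $S_{\bk^\omega}=S(FM^kx,y^0)$ and $S_{\sigma\bk^\omega}=S(x,y^1)$, where $y^1=M'^{\,k}F'y^0$. Both have area $A_1(x)=A(FM^kx,y^0)=A(x,y^1)$. The width of an element of $V$ is a linear form on $W$. It vanishes at $c$, because the saddle connection does not cross $C$. On the other hand, $A(c,y)=y(e)\ne0$ for positive $y$. So $1/\Psi(\bk^\omega)$ is the minimum of finitely many functions $\ell(x)/A_1(x)$, where each linear form $\ell$ vanishes at a vector of $W_0$ at which $A_1$ does not, namely $c$ or $(FM^k)^{-1}c$. As $\ell>0$ on $\cK$, none of these functions is constant on a piece. Two of them either agree on $\cK$, or agree only on a hyperplane of $W_0$, which is nowhere dense in $\cK$. Hence on some piece the minimum coincides with a single one of them.

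Let $\cF$ be the family of nonconstant functions on $\cK$ of the form $\ell/\ell'$, where $\ell,\ell'$ are linear and $\ell'\ne0$ is nonnegative on nonnegative vectors. It is stable under $f\mapsto f\circ B_i$ and under invertible affine changes of the values. It now suffices to prove that $\Hdim f(\cK)>0$ for all $f\in\cF$.

The set $\cK$ is a compact set of positive directions spanning $W_0$. So the functions in $\cF$ with minimum $0$ and maximum $1$ form a compact family for the uniform norm. Write $\osc f=\max f-\min f$. By compactness there are $N\ge1$ and $\rho>0$ such that
\[
\rho\,\osc f\le\osc(f\circ B)\le\tfrac13\osc f
\]
for all $f\in\cF$ and all products $B$ of $N$ factors $B_i$. Choose two such products whose pieces contain respectively a minimum point and a maximum point of $f$. The images of these pieces under $f$ are at distance at least $\frac13\osc f$ from each other. Repeat this choice inside each piece. After $n$ steps we have $2^n$ compact subsets of $f(\cK)$, two in each set of the previous step, at mutual distances at least $\frac13\rho^{n-1}\osc f$. The mass distribution principle gives $\Hdim f(\cK)\ge\log2/\log(1/\rho)>0$.
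\end{proof}

\end{document}
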